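\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\Nl}{\mathsf{N}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\fv}{\mathsf{v}}
\newcommand{\fe}{\mathsf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Set}{\mathsf{Set}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Poisson Laws For 3-Connected Cores In Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
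Let $\Bl_n$ be a uniformly random biconnected graph on $n$ labeled vertices whose 3-connected components, or \emph{cores}, come from a given class. Fountoulakis and Panagiotou proved, under analytic assumptions on the class, that either all cores have logarithmic size or one of them is a giant.

We determine the joint distribution of all cores of unbounded size. Fix any threshold that tends to infinity with $n$. Once the giant is removed, the numbers of cores of the various isomorphism types above this threshold are close in total variation to independent Poisson variables. The same holds at the critical point, where one linear constraint survives if the variance is infinite. In particular, the second largest core of a random planar graph obeys a Fr\'echet law on the scale $n^{2/3}$.

With no analytic assumption at all, we count the cores of each fixed type, find the number of edges in large cores, and characterize the classes whose cores are logarithmic. We also show that the dichotomy fails for general classes, and that the variance condition of Fountoulakis and Panagiotou is redundant, as they conjectured.
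\end{abstract}
\maketitle

\section{Introduction}

The average-case analysis of a graph algorithm starts from a description of a typical input. Classical random graphs are easy to describe because their edges are independent. A global constraint such as planarity destroys this independence. One may hope to recover it at a coarser level, by cutting the graph along small separators and asking whether the pieces behave like independent samples.

For the blocks of a connected graph this question was studied by Panagiotou and Steger~\cite{PS}. Fountoulakis and Panagiotou~\cite{FP} went one level deeper, to the 3-connected \emph{cores} of a biconnected graph. They considered classes that are \emph{$\alpha$-nice}: the generating function of the admissible cores has a singular expansion with exponent $\alpha$ (condition (A)), and a certain variance does not vanish (condition (B)). They found two regimes. In one, all cores have at most $(5/2+o(1))\log_{1/\tau}n$ vertices, for an explicit $\tau<1$. In the other, there is a core of linear size, and the remaining ones have at most $n^{1/\alpha}\omega(n)$ vertices for any $\omega(n)\to\infty$. They also showed that the numbers of smaller cores are concentrated, up to a logarithmic factor from the end of the possible range. The critical case between the two regimes was not treated.

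Gim\'enez, Noy and Ru\'e~\cite{GNR} proved an Airy law for the largest core of a random planar graph, and for $\alpha=3/2$ they enumerated the graphs in the critical case. Stufler~\cite{S1} developed a branching process approach to the giant core of a planar graph. For cubic planar graphs he showed that the second largest core has order at most $n^{2/3}$~\cite{S2}, and he obtained a point process limit for the extreme cores of unlabeled cubic networks~\cite{S3}. For blocks rather than cores, Kang, Salvy and Wdowinski~\cite{KSW} found the laws of the extreme sizes in all three phases of a weighted model with exponent $3/2$. These limit laws concern the few largest pieces, in classes of a prescribed analytic type.

\subsection*{Our results}
We describe all large cores at once. Let $C_1\ge C_2\ge\cdots$ be the numbers of vertices of the cores. For planar graphs our result reads as follows.

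\begin{theorem}\label{thm:planar}
Let $\Bl_n$ be a random biconnected planar graph, and let $\ell_n\to\infty$ arbitrarily slowly. Discard the largest core, and count the remaining cores isomorphic to $G$, for every $G$ with at least $\ell_n$ vertices. These counts are jointly within $o(1)$, in total variation, of independent Poisson variables with explicit means $\kappa p(G)n$. In particular, for an explicit $A>0$ and all $x>0$,
\[
\PP(C_2\le xn^{2/3})\to\exp\big(-\tfrac23Ax^{-3/2}\big).
\]
\end{theorem}

The general statements are in Section~\ref{sec:nets}. They improve the main theorems of~\cite{FP} in three ways.
\begin{itemize}
\item[(i)] \emph{All regimes and all sizes.} Theorems~\ref{thm:crit} and~\ref{thm:giant} give a Poisson approximation for every exponent $\alpha$, the critical case included. This yields concentration in the optimal range and the limit laws of the extremes. For instance, the bound $(5/2+o(1))\log_{1/\tau}n$ becomes the estimate $\log_{1/\tau}n-(\alpha+1)\log_{1/\tau}\log n+O_p(1)$.
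\item[(ii)] \emph{Arbitrary classes.} Theorem~\ref{thm:all} needs no analytic assumption, and neither does the Poisson approximation in the logarithmic regime. The dichotomy itself does not extend to all classes (Proposition~\ref{prop:counter}).
\item[(iii)] \emph{Condition (B).} It is conjectured in~\cite{FP} that (B) is redundant. Theorem~\ref{thm:B} confirms this.
\end{itemize}
For connected planar graphs we obtain the law of the extreme cores (Corollary~\ref{cor:conn}). The approximation in total variation is proved only for biconnected graphs.

Several ideas come from earlier work. The use of Boltzmann samplers with Chernoff bounds follows~\cite{PS,FP}, and encodings by Galton--Watson trees follow~\cite{AB,S1}. Our theorems are modeled on the theory of simply generated trees surveyed by Janson~\cite{J}, on the big jump theorem of Armend\'ariz and Loulakis~\cite{AL}, and on the independent process approximations of Arratia and Tavar\'e~\cite{AT}. See~\cite{KV} for Poisson approximations of rare patterns in critical trees. The size of our graph is not the size of the encoding tree, so we have to deal with two constraints and a random number of summands.

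\subsection*{Outline}
Section~\ref{sec:nets} contains the setting and the main theorems. Sections~\ref{sec:prelim} and~\ref{sec:sampling} represent the cores as a Poisson process conditioned on a sum in $\ZZ^2$. Section~\ref{sec:cores} provides a law of large numbers and local estimates. The Poisson approximations are proved in Section~\ref{sec:proofs}, and the other statements in Section~\ref{sec:rem}.

\subsection*{Notational preliminaries}
We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $x\pm y$ for the interval $[x-y,x+y]$. An event holds a.a.s.\ if its probability tends to $1$. The symbols $O_p$ and $o_p$ have their usual meaning, and $\Rightarrow$ is convergence in distribution. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Networks}\label{sec:nets}

\subsection*{Biconnected Graphs \& Networks}
Let $\T$ be a non-empty class of 3-connected graphs, closed under isomorphism. Let $\Bl_n$ be uniform among the biconnected graphs on $\{1,\dots,n\}$ whose cores lie in $\T$. A \emph{network} is a single edge, or is obtained from such a graph by turning the ends of an edge into an ordered pair of unlabeled \emph{poles} and keeping or deleting that edge. Networks decompose uniquely according to
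\begin{equation}\label{eq:grammar}
\begin{aligned}
\mathcal N&=e+\mathcal S+\mathcal P+\mathcal H, &\mathcal S&=(e+\mathcal P+\mathcal H)\times\mathcal X\times\mathcal N,\\
\mathcal P&=e\times\Set_{\ge1}(\mathcal S+\mathcal H)+\Set_{\ge2}(\mathcal S+\mathcal H), &\mathcal H&=\bar\T\circ_e\mathcal N;
\end{aligned}
\end{equation}
see \cite{W} and \cite[Section 2]{FP}. Here $e$ is an edge and $\mathcal X$ is a labeled vertex. The last rule takes a graph of $\T$, deletes an oriented edge whose ends become the poles, and replaces every other edge by a network. The graphs of $\T$ used in this way are the cores. The exponential generating function of $\bar\T$ is
\[
T(x,z)=\sum_G\frac{2e(G)}{|\mathrm{Aut}\,G|}\,x^{v(G)-2}z^{e(G)-1},
\]
where $G$ runs over the isomorphism types in $\T$. Let $N(x,y)$ be the exponential generating function of networks, with $x$ marking labeled vertices and $y$ marking edges, and let $\rho_N(y)$ be its radius of convergence. Put $N(x)=N(x,1)$ and
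\[
f(x,z)=\log(1+z)-\frac{xz^2}{1+xz},\qquad \Phi(x,z)=T(x,z)-f(x,z)+\log2 .
\]
Then \eqref{eq:grammar} gives $\Phi(x,N(x))=0$.

\subsection*{Our Setting}
Our only standing assumption is that $\rho:=\rho_N(1)>0$. Set
\[
N_0=N(\rho),\qquad H_0=T(\rho,N_0),\qquad \lambda=\Phi_z(\rho,N_0).
\]
Partial derivatives of $T,f,\Phi$ written without arguments are taken at $(\rho,N_0)$. By Lemma~\ref{lem:basic}, these three numbers are finite and $\lambda\le0$. Let $\Gamma$ be a random isomorphism type with law
\[
p(G)=\frac{2e(G)}{H_0\,|\mathrm{Aut}\,G|}\,\rho^{v(G)-2}N_0^{e(G)-1},
\]
and put $K=v(\Gamma)$, $M=e(\Gamma)-1$ and $p_k=\PP(K=k)$. Note that $K\le M$. We write $\cc(G)$ for the number of cores of $\Bl_n$ isomorphic to $G$, and $\cc(\A)=\sum_{G\in\A}\cc(G)$.

\begin{theorem}\label{thm:all}
Let $\T$ be any class with $\rho>0$, and let $\eps>0$.
\begin{enumerate}
\item[(i)] For each set $\A$ of types, $\cc(\A)\in2H_0\,p(\A)\,e(\Bl_n)\pm\eps n$ with probability $1-e^{-\Omega(n)}$.
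\item[(ii)] For each sufficiently large fixed $\ell$, with probability $1-e^{-\Omega(n)}$ the cores with at least $\ell$ vertices have in total $2N_0|\lambda|\,e(\Bl_n)\pm\eps n$ edges.
\item[(iii)] There is a constant $C$ such that a.a.s.\ all cores have at most $C\log n$ edges if and only if $T$ converges in a neighborhood of $(\rho,N_0)$.
\end{enumerate}
\end{theorem}

Thus the cores of unbounded size carry a linear number of edges exactly when $\lambda<0$. To gather these edges in one core we need some regularity.

\begin{definition}\label{def:reg}
The class $\T$ is \emph{$\alpha$-regular} if, as $k\to\infty$,
\[
[x^k]T(x,z)\sim h(z)\,k^{-\alpha-1}\rho_T(z)^{-k}
\]
uniformly for $z$ in a real neighborhood of $N_0$, where $h>0$ is continuous and $\rho_T>0$ is twice continuously differentiable. We then put $\tau=\rho/\rho_T(N_0)\le1$ and $\beta=-N_0\rho_T'(N_0)/\rho_T(N_0)$.
\end{definition}

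Condition (A) of~\cite{FP} says that $T$ is entire or has a singular expansion of exponent $\alpha$ in a $\Delta$-domain. As in~\cite{FP}, we understand the expansion to be locally uniform in $z$, with a non-zero leading singular term. It then implies $\alpha$-regularity by the transfer theorem~\cite[Chapter VI]{FS}. The 3-connected planar graphs form a $3/2$-regular class with $\lambda<0$; see \cite{BGW,GNR,FP}.

If $T$ is entire or $\tau<1$, then $T$ converges near $(\rho,N_0)$, and this forces $\lambda=0$. (The logarithmic regime is stated in~\cite{FP} under the condition $\lambda>0$, but what its proof uses is $\tau<1$.) If $\tau=1$, then $\alpha>1$ and $\beta>0$, and $T_{zz}<\infty$ exactly when $\alpha>2$; see Lemma~\ref{lem:local}. So the next two theorems cover all $\alpha$-regular classes and all $\alpha$-nice classes. Define
\begin{equation}\label{eq:kappa}
\kappa=\frac{H_0}{\rho\Phi_x+N_0|\lambda|/\beta},\qquad
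\gamma=\frac{N_0|\lambda|}{\beta\rho\Phi_x+N_0|\lambda|},
\end{equation}
where $\kappa=H_0/(\rho\Phi_x)$ and $\gamma=0$ if $\lambda=0$. Let $(Y_G)$ be independent Poisson variables with means $\kappa p(G)n$.

\begin{theorem}\label{thm:crit}
Suppose that $\lambda=0$, and let $\ell_n\to\infty$.
\begin{enumerate}
\item[(i)] If $T_{zz}<\infty$, then
$\dtv\big((\cc(G))_{v(G)\ge\ell_n},(Y_G)_{v(G)\ge\ell_n}\big)\to0$.
\item[(ii)] If $\T$ is $\alpha$-regular with $\tau=1$ and $\alpha\le2$, then the same holds with the family $(Y_G)$ conditioned on $\sum_Gv(G)Y_G=\lfloor\kappa n\,\EE K\rfloor$, where the sum is over all types.
\end{enumerate}
In both cases, $\cc(\A_n)=\kappa p(\A_n)n+O_p\big(\sqrt{np(\A_n)}\big)$ for any sequence of sets $\A_n$ of types.
\end{theorem}

\begin{theorem}\label{thm:giant}
Suppose that $\T$ is $\alpha$-regular and $\lambda<0$, and let $\ell_n\to\infty$. Then $C_1=\gamma n+o_p(n)$. Let $\cc^*$ count the cores other than a largest one. Then
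\[
\dtv\big((\cc^*(G))_{v(G)\ge\ell_n},(Y_G)_{v(G)\ge\ell_n}\big)\to0,
\]
and $\cc^*(\A_n)=\kappa p(\A_n)n+O_p\big(\sqrt{np(\A_n)}\big)$ for any sequence of sets $\A_n$ of types.
\end{theorem}

In particular, the number of non-giant cores with $k=k(n)$ vertices is $(1+o_p(1))\kappa p_kn$ whenever $np_k\to\infty$. No larger range is possible.

For an $\alpha$-regular class, define $A$ by $\kappa p_k\sim Ak^{-\alpha-1}\tau^k$. When $\tau=1$, let $x_1>x_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $Ax^{-\alpha-1}dx$. When moreover $\alpha<2$, their compensated sum
\[
S=\lim_{\delta\to0}\Big(\sum_{x_i>\delta}x_i-\frac{A\delta^{1-\alpha}}{\alpha-1}\Big)
\]
is $\alpha$-stable, and we denote its density by $g_S$.

\begin{corollary}\label{cor:ext}
Let $\T$ be $\alpha$-regular.
\begin{enumerate}
\item[(i)] If $\tau<1$, then for fixed $j$, uniformly in $k\ge1$,
\[
\PP(C_j\le k)=\PP\Big(\mathrm{Po}\Big(\frac{An\,\tau^{k+1}}{(1-\tau)k^{\alpha+1}}\Big)<j\Big)+o(1).
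\]
Hence $C_j=\log_{1/\tau}n-(\alpha+1)\log_{1/\tau}\log n+O_p(1)$.
\item[(ii)] If $\tau=1$, $\lambda=0$ and $\alpha\ge2$, then $n^{-1/\alpha}(C_1,C_2,\dots)\Rightarrow(x_1,x_2,\dots)$.
\item[(iii)] If $\tau=1$, $\lambda=0$ and $\alpha<2$, then $n^{-1/\alpha}(C_1,C_2,\dots)$ converges in distribution to the ranked points of the process with correlation functions
\[
(y_1,\dots,y_j)\mapsto\frac{g_S(-y_1-\dots-y_j)}{g_S(0)}\prod_{i\le j}Ay_i^{-\alpha-1}.
\]
\item[(iv)] If $\lambda<0$, then $n^{-1/\alpha}(C_2,C_3,\dots)\Rightarrow(x_1,x_2,\dots)$. For $\alpha<2$ this holds jointly with $n^{-1/\alpha}(\gamma n-C_1)\Rightarrow S$. For $\alpha=2$, the variable $(C_1-\gamma n)/\sqrt{n\log n}$ is asymptotically centered normal with variance $A/2$. For $\alpha>2$, the variable $(C_1-\gamma n)/\sqrt n$ is asymptotically centered normal with positive variance.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:planar} follows from Theorem~\ref{thm:giant} and part (iv). For planar graphs $\gamma=0.765\ldots$, and the law of $C_1$ alone is the Airy law known from~\cite{GNR}.

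Next, let $B(x)$ be the exponential generating function of planar blocks, the single edge included. It is known that $\nu:=\rho B''(\rho)<1$ and that $\rho^k[x^k]B'(x)\sim A_Bk^{-5/2}$ for some $A_B>0$ \cite{BGW,GN}.

\begin{corollary}\label{cor:conn}
In a uniformly random connected planar graph with $n$ labeled vertices, $n^{-2/3}(C_2,C_3,\dots)$ converges in distribution to the ranked points of a Poisson process with intensity $\big((1-\nu)A+\gamma^{3/2}A_B\big)x^{-5/2}dx$.
\end{corollary}

The regularity assumption in Theorem~\ref{thm:giant} cannot simply be dropped.

\begin{proposition}\label{prop:counter}
There is a class of 3-connected planar graphs with $\lambda<0$ such that, for infinitely many $n$, all cores of $\Bl_n$ have at most $\log n$ vertices. For this class, $\Bl_n$ neither has a.a.s.\ a giant core nor has a.a.s.\ only cores with $O(\log n)$ vertices.
\end{proposition}

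Our last result shows that condition (B) of~\cite{FP} holds whenever it makes sense.

\begin{theorem}\label{thm:B}
Let $\T$ be any class with $\rho>0$. If $\rho_N$ is twice differentiable at $1$, then
\[
-\frac{\rho_N''(1)}{\rho_N(1)}-\frac{\rho_N'(1)}{\rho_N(1)}+\Big(\frac{\rho_N'(1)}{\rho_N(1)}\Big)^2>0 .
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Frames}
A \emph{frame} is an object generated by the first three rules of~\eqref{eq:grammar}, with $\mathcal H$ treated as an atom that we call a \emph{slot}. Every network arises uniquely from a frame by filling the slots with $\mathcal H$-networks. Let $\Psi(x,y,u)$ be the generating function of frames, exponential in the variable $u$ that marks slots. The three rules give
\begin{equation}\label{eq:frame}
f(x,\Psi)=u+\log(1+y),\qquad N(x)=\Psi\big(x,1,T(x,N(x))\big).
\end{equation}

\begin{lemma}\label{lem:basic}
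\begin{enumerate}
\item[(i)] The numbers $\rho,N_0,H_0$ are finite, and $0<T_z\le f_z$.
\item[(ii)] The series $\Psi$ converges in a neighborhood of $(\rho,1,H_0)$.
\item[(iii)] If $T$ converges in a neighborhood of $(\rho,N_0)$, then $\lambda=0$.
\item[(iv)] With $N_m=[x^m]N(x)$, we have $\lim_mN_m^{1/m}=\sup_mN_{m-1}^{1/m}=1/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<x<\rho$ the point $(x,N(x))$ lies in the interior of the domain of convergence of $T$, since $N$ is strictly increasing. Differentiating $\Phi(x,N(x))=0$ gives $(f_z-T_z)N'=T_x-f_x>0$ at this point. Hence
\[
0<T_z(x,N(x))<f_z(x,N(x))=\frac1{(1+xN(x))^2}-\frac{N(x)}{1+N(x)} .
\]
As $N(x)\ge1$, this forces $xN(x)<\sqrt2-1$. Now (i) follows by monotone convergence.

The series $\Psi(s\rho,s,sH_0)$ in $s$ has non-negative coefficients and equals $N_0$ at $s=1$. Since $f_z>0$, equation~\eqref{eq:frame} and the implicit function theorem continue it analytically through $s=1$. By Pringsheim's theorem its radius of convergence exceeds $1$, which is (ii). If $\Phi$ were analytic at $(\rho,N_0)$ with $\lambda\ne0$, the same argument would show that $N$ converges beyond $\rho$. This proves (iii).

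A series composition of networks with $i$ and $j$ labeled vertices determines its two factors once $i$ is given. So $N_{i+j+1}\ge N_iN_j>0$, and (iv) is Fekete's lemma.
\end{proof}

A \emph{random frame} is one drawn from the Boltzmann distribution at $(\rho,1,H_0)$. Let $\fs,\fv,\fe$ be its numbers of slots, labeled vertices and edges. They have exponential moments by Lemma~\ref{lem:basic}(ii), and differentiating~\eqref{eq:frame} gives
\begin{equation}\label{eq:means}
\EE\fs=\frac{H_0}{N_0f_z},\qquad \EE\fv=-\frac{\rho f_x}{N_0f_z},\qquad \EE\fe=\frac1{2N_0f_z}.
\end{equation}
The pair $(\fs,\fv)$ takes each of the values $(0,0)$, $(1,0)$, $(0,1)$ with positive probability. These come from an edge, a slot, and a path with two edges.

\subsection{Poisson processes}
For a point process $\Pi$ and a function $g$ we write $g(\Pi)=\sum_{q\in\Pi}g(q)$. If $\Pi$ is Poisson with intensity $t\pi$, then $g(\Pi)$ has mean $t\int g\,d\pi$ and variance $t\int g^2d\pi$. Mecke's formula~\cite[Theorem 4.1]{LP} states that for $F\ge0$,
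\[
\EE\sum_{q\in\Pi}F(q,\Pi-\delta_q)=t\int\EE F(q,\Pi)\,\pi(dq).
\]
We use the classical local limit theorems for aperiodic lattice sums, with a Gaussian limit in $\ZZ^2$~\cite[\S7]{Sp} and a stable limit in $\ZZ$~\cite[\S50]{GK}. They say that the point probabilities, multiplied by the normalizing volume, are uniformly within $o(1)$ of the limit density. They apply equally to compound Poisson sums whose jumps generate the lattice.

\section{Sampling Networks}\label{sec:sampling}

\subsection{A Boltzmann sampler}
A \emph{node} consists of a core $\Gamma$ with law $p$, rooted at a uniform oriented edge, together with independent random frames on its $M$ other edges. With the sums running over these frames, put
\[
U=-1+\sum_{j\le M}\fs_j,\qquad \eta=K-2+\sum_{j\le M}\fv_j,\qquad Z=(U,\eta).
\]
Filling a slot with the node changes the number of empty slots by $U$ and adds $\eta$ vertices. The \emph{type} of the node is $(\Gamma,Z)$, and we denote its law by $\pi$. The support of $Z$ contains three points $z$, $z+(1,0)$, $z+(0,1)$ that belong to the same core, so it generates $\ZZ^2$. Since $\EE M=N_0T_z/H_0$ and $\EE K-2=\rho T_x/H_0$, equation~\eqref{eq:means} gives
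\begin{equation}\label{eq:drift}
\EE U=\frac{\lambda}{f_z},\qquad \EE\eta=\frac{\rho}{H_0}\Big(T_x-\frac{f_xT_z}{f_z}\Big).
\end{equation}

Start with a random \emph{root frame}. As long as there is an empty slot, fill one with the next member of a sequence $Q_1,Q_2,\dots$ of independent nodes. At the end, label the vertices at random. By the substitution rule for Boltzmann samplers~\cite{DFLS}, this procedure stops almost surely and returns each network with $m$ labeled vertices with probability $\rho^m/(m!N_0)$. Call the output $\Nl$. Let $\Nl_n$ be $\Nl$ conditioned on $v(\Nl)=n$, where $v$ \emph{includes the poles}. It is a uniform network with $n$ vertices.

\subsection{Combinatorics of the sampler}
Let $L$ and $F$ be the numbers of nodes and frames that are used. The frames, listed in the order of their use, are an initial segment of an i.i.d.\ sequence. We have
\begin{equation}\label{eq:ident}
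\begin{aligned}
L&=\sum_{j\le F}\fs_j, & F&=1+\sum_{i\le L}M_i,\\
e(\Nl)&=\sum_{j\le F}\fe_j, & v(\Nl)&=2+\sum_{j\le F}\fv_j+\sum_{i\le L}(K_i-2).
\end{aligned}
\end{equation}

Let $Z_0$ be the vector $(\fs,\fv+2)$ of a random frame biased by $\fs$. Independently, let $\Pi_t$ be a Poisson process of types with intensity $t\pi$, and put $X_t=Z_0+Z(\Pi_t)$. Draw $t>0$ from the measure $dt/t$, draw $(Z_0,\Pi)=(Z_0,\Pi_t)$, and condition on $X_t=(0,n)$. This defines a probability measure $P_n$ on triples $(t,Z_0,\Pi)$, with normalizing constant
\[
\mathcal Z_n=\int_0^\infty\PP\big(X_t=(0,n)\big)\,\frac{dt}t .
\]

\begin{lemma}\label{lem:poisson}
Under $P_n$, the process $\Pi$ has the law of the multiset of node types of $\Nl_n$, given $L\ge1$. Conditionally on $(Z_0,\Pi)$, the variable $t$ has the Gamma distribution with shape $|\Pi|$.
\end{lemma}

\begin{proof}
Suppose that the root frame has $s$ slots. Then $L$ is the first time at which $s+U_1+\dots+U_L=0$. By the cycle lemma~\cite[Section 15]{J}, if $l$ integers $\ge-1$ sum to $-s$, then exactly $s$ of their $l$ cyclic shifts reach $-s$ for the first time at step $l$. So the probability that the root frame has vector $z_0$ and that each type $q$ is used $n_q$ times is proportional to
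\begin{equation}\label{eq:weight}
\PP(Z_0=z_0)\,(L-1)!\prod_q\frac{\pi(q)^{n_q}}{n_q!},\qquad L=\sum_qn_q,
\end{equation}
subject to $z_0+\sum_qn_qZ(q)=(0,n)$. Now write $(L-1)!=\int_0^\infty t^Le^{-t}\,dt/t$.
\end{proof}

\section{Cores In Random Networks}\label{sec:cores}

\begin{lemma}\label{lem:lln}
There are constants $0<c<C$ with the following property. Let $\eps>0$, let $g$ be a bounded function of a node, and let $g'$ be a bounded function of a frame or one of $\fs,\fv,\fe$. With probability $1-e^{-\Omega(n)}$, in $\Nl_n$ the numbers $L$, $F$ and $e(\Nl_n)$ lie in $[cn,Cn]$, the sum of $g$ over the nodes lies in $L\,\EE g\pm\eps n$, and the sum of $g'$ over the frames lies in $F\,\EE g'\pm\eps n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(iv), $\PP(v(\Nl)=n)=e^{-o(n)}$. We may therefore discard any event of unconditional probability $e^{-\Omega(n)}$. Fix a small $\delta>0$. By the Chernoff bounds we may assume that, for every $j\ge\delta n$, the averages of $g$ over the first $j$ nodes and of $g',\fs,\fv,\fe$ over the first $j$ frames are within $\delta$ of their means.

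By~\eqref{eq:ident} and $K\le M$ we have $n-2\le F+\sum_{j\le F}\fv_j$. This gives first $F\ge\delta n$, and then $F\ge cn$ with $c$ independent of $\delta$. Hence $L\in(\EE\fs\pm\delta)F$ and $e(\Nl)\in(\EE\fe\pm\delta)F$. Every node adds at least two vertices, so $L\le n/2$ and $F\le Cn$. All claims follow if $\delta$ is small enough.
\end{proof}

By Lemmas~\ref{lem:poisson} and~\ref{lem:lln}, there is an interval $I=[cn,Cn]$ with
\begin{equation}\label{eq:I}
P_n(t\notin I)=e^{-\Omega(n)} .
\end{equation}
We take $I$ large enough to contain $[\kappa n/2,2\kappa n]$ whenever $\kappa$ is defined.

\begin{lemma}\label{lem:transfer}
Let $\Bl_n'$ be obtained from $\Nl_n$ by joining the poles, if they are not adjacent, and relabeling at random. Then the law of $\Bl_n$ has a bounded density with respect to that of $\Bl_n'$. If $L/n$ converges in probability to a constant, then $\dtv(\Bl_n,\Bl_n')\to0$.
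\end{lemma}

\begin{proof}
A graph $B$ arises from $4e(B)$ pairs consisting of a network and a choice of labels for its poles. So the density is $e(B)^{-1}/\EE[e(\Bl_n')^{-1}]$. It is bounded, since $e(B)\ge n$ and a.a.s.\ $e(\Bl_n')\le Cn$. If $L/n$ converges, then so does $e(\Bl_n')/n$ by Lemma~\ref{lem:lln}, and the density tends to $1$ in probability.
\end{proof}

Since $\Bl_n'$ and $\Nl_n$ have the same cores, we work with $\Nl_n$ and $P_n$ from now on.

\begin{proof}[Proof of Theorem~\ref{thm:all}, (i) and (ii)]
Write $e=e(\Nl_n)$, and let $\approx$ denote equality up to an arbitrarily small multiple of $n$. By Lemma~\ref{lem:lln} and~\eqref{eq:means}, with probability $1-e^{-\Omega(n)}$,
\[
F\approx2N_0f_ze,\qquad L\approx F\,\EE\fs\approx2H_0e,\qquad \cc(\A)\approx Lp(\A).
\]
This proves (i). Moreover, by~\eqref{eq:ident},
\[
\sum_{i\le L:\,K_i\ge\ell}M_i\approx F\big(1-\EE\fs\cdot\EE[M;K<\ell]\big).
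\]
The bracket tends to $-\EE U=|\lambda|/f_z$ as $\ell\to\infty$. The sum has at most $n/(\ell-2)$ terms, and the $i$th core has $M_i+1$ edges. This proves (ii).
\end{proof}

We now describe a large node in a regular class. Put $\mm=(m_1,m_2)=(\beta\,\EE\fs,\,1+\beta\,\EE\fv)$.

\begin{lemma}\label{lem:local}
Let $\T$ be $\alpha$-regular with $\tau=1$. Then $\alpha>1$ and $\beta\ge1$, and $T_{zz}<\infty$ if and only if $\alpha>2$. There is a non-degenerate centered Gaussian density $\varphi$ on $\mathbb R^2$ such that, as $k\to\infty$, uniformly in $z\in\ZZ^2$ and in small $s\in\mathbb R^2$,
\begin{align}
\EE\big[e^{s\cdot(Z-k\mm)}\mid K=k\big]&\le Ce^{C|s|^2k},\label{eq:mgf}\\
k\,\PP(Z=z\mid K=k)&=\varphi\big((z-k\mm)/\sqrt k\big)+o(1),\label{eq:llt}\\
k\,\PP(Z=z\mid K=k)&\le Ce^{-|z-k\mm|/\sqrt k}.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
We have $p_k\sim ck^{-\alpha-1}$ and $\EE K\le\EE M<\infty$, so $\alpha>1$. Put $\Lambda(s)=\log\big(\rho_T(N_0)/\rho_T(N_0e^s)\big)$, so that $\Lambda'(0)=\beta$. Uniformly for small real $s$,
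\[
\EE[e^{sM}\mid K=k]\sim\frac{h(N_0e^s)}{h(N_0)}\,e^{(k-2)\Lambda(s)}.
\]
Hence $\EE[e^{s(M-\beta k)}\mid K=k]\le Ce^{Cs^2k}$. By convergence of moment generating functions, $(M-\beta k)/\sqrt k$ converges, given $K=k$, to a centered normal variable $\zeta$, possibly degenerate. Since $M\ge K$, we get $\beta\ge1$. Also $\EE M^2<\infty$ if and only if $\EE K^2<\infty$, which is the claim on $T_{zz}$.

Given $K=k$ and $M$, the vector $Z-(-1,k-2)$ is a sum of $M$ independent copies of $(\fs,\fv)$. As $\log\EE e^{s\cdot(\fs,\fv)}=s\cdot\EE(\fs,\fv)+O(|s|^2)$, we obtain~\eqref{eq:mgf}.

Let $\varphi_0$ be the centered Gaussian density with the covariance of $(\fs,\fv)$. Apply the local limit theorem given $M$, and then average over $M\ge k$. Since $\varphi_0$ is bounded and uniformly continuous, this gives~\eqref{eq:llt} with
\[
\varphi(y)=\beta^{-1}\,\EE\,\varphi_0\big((y-\zeta\,\EE(\fs,\fv))/\sqrt\beta\big).
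\]

Finally, tilt the law of each frame by $e^{s\cdot(\fs,\fv)}$, where $|s|=k^{-1/2}$. The tilted law gives mass at least $c$ to each of $(0,0)$, $(1,0)$, $(0,1)$. So a sum of $M\ge k$ tilted copies has point probabilities $O(1/k)$. Undoing the tilt,
\[
\PP(Z=z\mid K=k,M)\le Ck^{-1}\,\EE\big[e^{s\cdot(Z-z)}\mid K=k,M\big].
\]
Average over $M$, take $s$ in the direction of $z-k\mm$, and use~\eqref{eq:mgf}. This gives~\eqref{eq:upper}.
\end{proof}

In the setting of Lemma~\ref{lem:local}, put $\theta=m_2/m_1$ and
\[
V=U-m_1K,\qquad W=\eta-\theta U.
\]
We also regard $U$ and $W$ as linear forms on $\mathbb R^2$, so that $W(\mm)=0$ and $W((0,n))=n$. By~\eqref{eq:mgf} we have $\EE[V^2+W^2\mid K]\le CK$. Therefore \emph{$V$ and $W$ have finite variance}, even when $U$ and $\eta$ do not. Substituting~\eqref{eq:means} and~\eqref{eq:drift}, we find
\begin{equation}\label{eq:const}
\EE W=\frac{\rho\Phi_x+N_0|\lambda|/\beta}{H_0}=\frac1\kappa,\qquad \kappa\,\EE U+\gamma m_1=0 .
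\end{equation}

\section{Proof of Theorems~\ref{thm:crit} and~\ref{thm:giant}}\label{sec:proofs}

Throughout this section $t_0=\kappa n$, and $\|g\|$ is the norm in $L^2(\pi)$. Given a threshold $\ell$, we write $\Pi^<$ and $\Pi^\ge$ for the parts of $\Pi$ with $K<\ell$ and $K\ge\ell$, and we put $\bar p=\PP(K\ge\ell)$.

\subsection{No Giant Core}
Let $\lambda=0$, so that $\EE U=0$. Cases (i) and (ii) refer to Theorem~\ref{thm:crit}. In case (i) the vector $Z$ has finite variance, and we set $m_1=\theta=0$, $V=U$, $W=\eta$ and $a_n=\sqrt n$. In case (ii) we keep the previous notation, and set $a_n=n^{1/\alpha}$ if $\alpha<2$ and $a_n=\sqrt{n\log n}$ if $\alpha=2$. In both cases $V,W\in L^2(\pi)$ and $t_0\EE W=n$.

\begin{lemma}\label{lem:2d}
For $t\ge cn$ we have $\sup_z\PP(Z(\Pi_t)=z)=O\big(1/(a_n\sqrt n)\big)$. For $|t-t_0|\le\sqrt n$ we have $\PP(X_t=(0,n))=\Omega\big(1/(a_n\sqrt n)\big)$.
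\end{lemma}

\begin{proof}
Case (i) is the Gaussian local limit theorem, so consider case (ii). Let $t/n\to\kappa$. Then $U(\Pi_t)/a_n$ has the same stable or normal limit as $m_1(K(\Pi_t)-t\EE K)/a_n$, and $(W(\Pi_t)-t\EE W)/\sqrt n$ has a non-degenerate normal limit. The two limits are independent. Indeed, for fixed $\ell$ the first variable is determined by $\Pi_t^\ge$ up to $o_p(1)$, and the second by $\Pi_t^<$ up to an error whose variance tends to $0$ as $\ell\to\infty$. So the joint limit has a continuous positive density.

Put $\chi(s)=\EE[1-\cos(s_1U+s_2W)]$. The characteristic function of $(U(\Pi_t),W(\Pi_t))$ has modulus $e^{-t\chi}$, and the domain $D$ of Fourier inversion is a sheared copy of $[-\pi,\pi]^2$. The three points in the support of $Z$ give $\chi(s)\ge c|s|^2$ on $D$. The inequality $1-\cos(x+y)\ge\frac12(1-\cos x)-\frac12y^2$ gives
\[
\chi(s)\ge\tfrac12\,\EE[1-\cos(s_1m_1K)]-C|s|^2 .
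\]
Near $0$, this expectation has order $|s_1|^\alpha$ if $\alpha<2$, and $s_1^2\log(1/|s_1|)$ if $\alpha=2$. A convex combination of the two bounds shows that, for $t\ge cn$,
\[
t\,\chi(s_1/a_n,s_2/\sqrt n)\ge c\big(\min(|s_1|,s_1^2)+s_2^2\big)
\]
on the rescaled domain. Fourier inversion now gives the upper bound. By dominated convergence it also gives a local limit theorem, and the lower bound follows because $Z_0$ is tight and independent of $\Pi_t$.
\end{proof}

Let $P_n^*$ be the law of $(Z_0,\Pi_{t_0})$, conditioned in case (ii) on $K(\Pi_{t_0})=\lfloor t_0\EE K\rfloor$. Under $P_n^*$ the core counts have the law to which Theorem~\ref{thm:crit} compares them.

\begin{lemma}\label{lem:tight}
For every $\eps>0$ there is an $R$ such that, for large $n$ and all $g\in L^2(\pi)$, each of the events
\[
|t-t_0|>R\sqrt{t_0},\qquad |Z_0|>R,\qquad |g(\Pi)-t_0\EE g|>R\sqrt{t_0}\,\|g\|
\]
has $P_n$-probability at most $\eps$. The last two bounds also hold under $P_n^*$.
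\end{lemma}

\begin{proof}
Lemma~\ref{lem:2d} gives $\mathcal Z_n\ge c/(na_n)$. Let $t\in I$, and split $\Pi_t$ into two independent copies of $\Pi_{t/2}$. If $g(\Pi_t)$ deviates from its mean by $d$, then one of the halves deviates by $d/2$. Given this half and $Z_0$, the event $X_t=(0,n)$ prescribes the sum of the other half. By Chebyshev's inequality and Lemma~\ref{lem:2d},
\begin{equation}\label{eq:half}
\begin{aligned}
\PP\big(X_t=(0,n),\,|g(\Pi_t)-t\EE g|>d\big)&\le\frac{Cn\|g\|^2}{d^2a_n\sqrt n},\\
\PP\big(X_t=(0,n),\,|Z_0|>d\big)&\le\frac{C}{d^2a_n\sqrt n}.
\end{aligned}
\end{equation}
On the event $X_t=(0,n)$ we have $W(Z_0)+W(\Pi_t)-t\EE W=(t_0-t)\EE W$. Hence
\[
\PP(X_t=(0,n))\le\frac{Cn}{(t-t_0)^2a_n\sqrt n}.
\]
Integrating against $dt/t$ and using~\eqref{eq:I}, we get $P_n(|t-t_0|>R\sqrt{t_0})\le C/R+o(1)$. For the other two events, integrate~\eqref{eq:half} over the remaining values of $t$, note that $|\EE g|\le\|g\|$, and enlarge $R$.

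Under $P_n^*$, case (i) is Chebyshev's inequality. In case (ii) the same splitting applies. By the one-dimensional local limit theorem, the point probabilities of $K(\Pi_{t_0/2})$ are $O(1/a_n)$, and the conditioning event has probability $\Omega(1/a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Lemma~\ref{lem:tight} with $g=1$ shows that $L/n\to\kappa$ in probability, so Lemma~\ref{lem:transfer} applies. With $g$ the indicator of $\Gamma\in\A_n$, it gives the last assertion of the theorem.

The distance in question does not increase with the threshold. So it suffices to show that, for fixed $\ell$, its upper limit as $n\to\infty$ tends to $0$ as $\ell\to\infty$. We write $o_\ell(1)$ for errors that vanish in this iterated limit. Put
\[
\langle g\rangle=\frac{g(\Pi^\ge)-t_0\EE[g;K\ge\ell]}{\sqrt{t_0}},\qquad
\delta_\ell=\big\|(1+|V|+|W|)\mathbf 1_{K\ge\ell}\big\|,\qquad \sigma_\ell^2=\EE[K^2;K<\ell].
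\]
Then $\delta_\ell\to0$, and in case (ii) also $\sigma_\ell\to\infty$. Let $\mathcal G$ be the event that $|Z_0|\le R$, that $|\langle g\rangle|\le R\delta_\ell$ for $g\in\{1,V,W\}$, and, in case (ii), that $|\langle K\rangle|\le R\sigma_\ell$. It depends only on $(Z_0,\Pi^\ge)$.

Given $\eps>0$, we can choose $R$, independently of $\ell$, so that for large $n$
\begin{equation}\label{eq:good}
P_n\big(\mathcal G,\ |t-t_0|\le R\sqrt{t_0}\big)\ge1-\eps,\qquad P_n^*(\mathcal G)\ge1-\eps .
\end{equation}
This is immediate from Lemma~\ref{lem:tight}, except for the condition on $\langle K\rangle$. For that condition, note that $K(\Pi)-t_0\EE K$ is bounded under $P_n^*$. Under $P_n$ it equals $-\big(U(Z_0)+V(\Pi)-t_0\EE V\big)/m_1$, which is $O_p(\sqrt n)$. Now subtract the contribution of $\Pi^<$, using Lemma~\ref{lem:tight} with $g=K\mathbf 1_{K<\ell}$.

We compare densities on $\mathcal G$ with respect to the unconditioned law of $(Z_0,\Pi_{t_0}^\ge)$. Under $P_n$ restricted to $|t-t_0|\le R\sqrt{t_0}$, the density of $(Z_0,\Pi^\ge)$ is proportional to
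\begin{equation}\label{eq:density}
\int_{|t-t_0|\le R\sqrt{t_0}}\Big(\frac t{t_0}\Big)^{|\Pi^\ge|}e^{-(t-t_0)\bar p}\;\PP\big(Z(\Pi_t^<)=z\big)\,\frac{dt}t,
\qquad z=(0,n)-Z_0-Z(\Pi^\ge).
\end{equation}
Write $t=t_0+s\sqrt{t_0}$. On $\mathcal G$, the logarithm of the product of the first two factors is
\[
s\langle1\rangle-\tfrac12s^2\bar p+o(1)=o_\ell(1).
\]
To estimate the third factor, use the coordinates $(U,W)$, in which $(0,n)=t_0(\EE U,\EE W)$. The difference between $z$ and the mean of $Z(\Pi_t^<)$, divided by $\sqrt{t_0}$, equals
\[
-\big(\langle U\rangle,\langle W\rangle\big)-s\,\EE[(U,W);K<\ell]+o(1)
=-\big(m_1\langle K\rangle,\ s\,\EE W\big)+o_\ell(1).
\]
For fixed large $\ell$ the Gaussian local limit theorem applies to $Z(\Pi_t^<)$. Its covariance matrix $\Sigma_\ell$ is the matrix of second moments of $(U,W)\mathbf 1_{K<\ell}$. The argument stays in a compact set, so the error of the approximation is a relative one.

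In case (i), $m_1=0$ and $\Sigma_\ell$ converges to a non-degenerate matrix. Hence~\eqref{eq:density} is constant on $\mathcal G$, up to a factor $1+o_\ell(1)$. The density under $P_n^*$ is $1$.

In case (ii), $\EE[U^2;K<\ell]\sim m_1^2\sigma_\ell^2$. For every fixed $\ell'$, the Cauchy--Schwarz inequality gives
\[
|\EE[UW;K<\ell]|\le O(1)+C\sigma_\ell\|W\mathbf 1_{K\ge\ell'}\|,
\]
so the left side is $o(\sigma_\ell)$. After the first coordinate is divided by $m_1\sigma_\ell$, the covariance matrix therefore tends to $\mathrm{diag}(1,\|W\|^2)$. Hence on $\mathcal G$ the integral~\eqref{eq:density} is proportional to
\[
(1+o_\ell(1))\exp\big(-\langle K\rangle^2/(2\sigma_\ell^2)\big).
\]
Under $P_n^*$ the density is proportional to the probability that $K(\Pi_{t_0}^<)$ takes the value $\lfloor t_0\EE K\rfloor-K(\Pi^\ge)$. By the local limit theorem, this is proportional to the same expression.

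In both cases the two densities are proportional on $\mathcal G$, up to a factor $1+o_\ell(1)$. By~\eqref{eq:good}, both integrate over $\mathcal G$ to a number in $[1-\eps,1]$. So the two laws of $\Pi^\ge$ are at distance $O(\eps)+o_\ell(1)$, and $\eps$ was arbitrary.
\end{proof}

\subsection{The Largest Core}
Let $\T$ be $\alpha$-regular with $\lambda<0$. Then $\tau=1$ and $\EE U<0$. Call a node \emph{big} if $K>\delta n$.

\begin{lemma}\label{lem:nobig}
If $\delta>0$ is small enough, then uniformly for $t\in I$,
\[
\PP\big(X_t=(0,n),\ \Pi_t\text{ has no big node}\big)=O(n^{-\alpha-2}).
\]
\end{lemma}

\begin{proof}
Let $s=R(\log n)/n$. The event implies $U(X_t)=0$, so its probability is at most
\[
\EE e^{sU(Z_0)}\cdot\exp\big(t\,\EE[e^{sU}-1;K\le\delta n]\big).
\]
By~\eqref{eq:mgf} and the Cauchy--Schwarz inequality,
\[
\EE[(e^{sU}-1)/s\mid K=k]\le\EE[|U|e^{s|U|}\mid K=k]\le Cke^{Csk}.
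\]
We use this for $k>k_0$, and split the sum over $k$ at $1/s$. This gives
\[
\EE[(e^{sU}-1)/s;K\le\delta n]\le\EE[U;K\le k_0]+o(1)+Ck_0^{1-\alpha}+Cs^{\alpha-1}n^{CR\delta}.
\]
If $k_0$ is large and $CR\delta<\alpha-1$, then the right side is eventually at most $\EE U/2$. The probability is then $O(n^{-cR})$. Choose first $R$ and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Fix $\delta<\gamma$ as in Lemma~\ref{lem:nobig}. Restrict the measure $\mathcal Z_nP_n$ to $t\in I$, mark a big node $q^*$ in all possible ways, and remove it from $\Pi$. Call the resulting measure $\mathcal M_n$. By Mecke's formula,
\[
\mathcal M_n=dt\otimes\mathrm{Law}(Z_0,\Pi_t)\otimes\pi,\quad\text{restricted to $t\in I$, $q^*$ big and $X_t+Z(q^*)=(0,n)$.}
\]
Its marginal on $(t,Z_0,\Pi)$ thus has density $b_n((0,n)-X_t)$, where
\[
b_n(z)=\sum_{k>\delta n}p_k\,\PP(Z=z\mid K=k).
\]

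We estimate $b_n(z)$ for $z_2\le n$, in which case only $k\le n+2$ contribute. We have
\[
z-k\mm=(z_1/m_1-k)\,\mm+(0,W(z)).
\]
Summing~\eqref{eq:upper} over $k$ therefore gives
\begin{equation}\label{eq:bn}
b_n(z)\le Cn^{-\alpha-3/2}e^{-c|W(z)|/\sqrt n}.
\end{equation}
The terms with $|k-z_1/m_1|>R\sqrt n$ contribute at most $Ce^{-cR}$ times this bound. If $z_1=m_1\gamma n+o(n)$, then by~\eqref{eq:llt} the other terms form a Riemann sum, and
\[
\frac{\sqrt n\,b_n(z)}{p_{\lfloor\gamma n\rfloor}}=\psi\Big(\frac{W(z)}{\sqrt n}\Big)+o(1),\qquad
\psi(w)=\frac1\gamma\int_{\mathbb R}\varphi\Big(\frac{x\mm+(0,w)}{\sqrt\gamma}\Big)dx .
\]
The function $\psi$ is a positive multiple of a centered Gaussian density.

Write $t=t_0+s\sqrt n$ and $\zeta_n=(W(X_t)-t\EE W)/\sqrt n$. The variables $\zeta_n$ are bounded in $L^2$ for $t\in I$, and for fixed $s$ they converge to a normal variable $\zeta$. Let $D_n$ be the density of the marginal of $\mathcal M_n/p_{\lfloor\gamma n\rfloor}$ with respect to $ds\otimes\mathrm{Law}(Z_0,\Pi_t)$. By~\eqref{eq:bn} and Chebyshev's inequality,
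\begin{equation}\label{eq:dom}
D_n\le Ce^{-c|s\EE W+\zeta_n|},\qquad \EE D_n\le\frac C{1+s^2}.
\end{equation}
For fixed $s$, the law of large numbers and~\eqref{eq:const} give $-U(X_t)=m_1\gamma n+o_p(n)$. Therefore
\begin{equation}\label{eq:Dn}
D_n=\psi(s\EE W+\zeta_n)+o_p(1).
\end{equation}
By dominated convergence, $\mathcal M_n$ has total mass $(1+o(1))\,p_{\lfloor\gamma n\rfloor}\,\kappa\int\psi$, which is of order $n^{-\alpha-1}$. Let $\bar{\mathcal M}_n$ be the normalized measure.

By~\eqref{eq:dom}, the variable $s$ is tight under $\bar{\mathcal M}_n$. Moreover, any $o_p$ or $O_p$ estimate that holds for $(Z_0,\Pi_t)$ for every fixed $s$ also holds under $\bar{\mathcal M}_n$. In particular $\Pi$ a.a.s.\ contains no further big node, since $t\,\PP(K>\delta n)=O(n^{1-\alpha})$. On configurations with exactly one big node and $t\in I$, the measures $\mathcal M_n$ and $\mathcal Z_nP_n$ agree. By Lemma~\ref{lem:nobig} and~\eqref{eq:I}, it follows that $P_n$, with a largest node marked and removed, is within $o(1)$ of $\bar{\mathcal M}_n$ in total variation.

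The same transfer of estimates gives $L/n\to\kappa$, so that Lemma~\ref{lem:transfer} applies, and it gives the claim on $\cc^*(\A_n)$. By the remark after~\eqref{eq:bn}, we have $m_1K(q^*)=-U(X_t)+O_p(\sqrt n)$. Now use $U=m_1K+V$, the fact that $V\in L^2(\pi)$, and~\eqref{eq:const}. This yields
\begin{equation}\label{eq:giantsize}
C_1=\gamma n-\big(K(\Pi)-t_0\EE K\big)+O_p(\sqrt n)=\gamma n+o_p(n).
\end{equation}

It remains to prove the Poisson approximation. Take $\ell=\ell_n$ and fix $s$. Since $\|W\mathbf 1_{K\ge\ell_n}\|\to0$, we may replace $\zeta_n$ in~\eqref{eq:Dn} by the centered and normalized sum of $W$ over $\Pi_t^<$. This sum is independent of $\Pi_t^\ge$. Furthermore,
\[
\dtv(\Pi_t^\ge,\Pi_{t_0}^\ge)=\dtv\big(\mathrm{Po}(t\bar p),\mathrm{Po}(t_0\bar p)\big)=O(|s|\sqrt{\bar p})\to0 .
\]
Hence, for any sequence of sets $E_n$ of configurations,
\[
\EE[D_n;\Pi_t^\ge\in E_n]=\PP(\Pi_{t_0}^\ge\in E_n)\,\EE\psi(s\EE W+\zeta)+o(1).
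\]
Integrating over $s$ with the help of~\eqref{eq:dom}, we obtain $\bar{\mathcal M}_n(\Pi^\ge\in E_n)=\PP(\Pi_{t_0}^\ge\in E_n)+o(1)$, as required.
\end{proof}

\section{Remaining Proofs}\label{sec:rem}

\subsection{The extreme cores}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Part (i), part (ii) for $\alpha>2$, and the first claim of (iv) follow from Theorems~\ref{thm:crit}(i) and~\ref{thm:giant}, since the corresponding statements are immediate for independent Poisson variables.

Let $\tau=1$, $\lambda=0$ and $\alpha\le2$. By Theorem~\ref{thm:crit}(ii) we may work under $P_n^*$. Put $b=\lfloor t_0\EE K\rfloor$. By Mecke's formula, the expected number of ordered $j$-tuples of distinct cores with $k_1,\dots,k_j$ vertices is
\[
\frac{\PP\big(K(\Pi_{t_0})=b-k_1-\dots-k_j\big)}{\PP\big(K(\Pi_{t_0})=b\big)}\prod_{i\le j}t_0p_{k_i}.
\]
By the local limit theorem, the ratio is bounded by a constant that does not depend on $j$. For $k_i\sim y_in^{1/\alpha}$ it tends to $g_S(-\sum y_i)/g_S(0)$ if $\alpha<2$. It tends to $1$ if $\alpha=2$, because then $k_i=o(a_n)$. So on each interval $[x,\infty)$ the factorial moment measures converge, and they are dominated by a constant times those of a Poisson process. The method of moments gives (iii) and the rest of (ii).

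Let $\lambda<0$ and $\alpha\le2$, with $a_n$ as before. Choose $\ell_n\to\infty$ so slowly that $n\,\EE[K^2;K<\ell_n]=o(a_n^2)$. By~\eqref{eq:giantsize},
\[
\gamma n-C_1=K(\Pi^\ge)-t_0\EE[K;K\ge\ell_n]+o_p(a_n).
\]
By Theorem~\ref{thm:giant} we may replace $\Pi^\ge$ by a Poisson process. The claims for $\alpha\le2$ are then the classical limit theorems for such sums.

Finally, let $\lambda<0$ and $\alpha>2$. For fixed $s$, the vector $(X_t-t\EE Z)/\sqrt n$ converges to a centered Gaussian vector $\xi$. By~\eqref{eq:const}, $(0,n)=t_0\EE Z+\gamma n\mm$. So by~\eqref{eq:llt} and~\eqref{eq:dom}, the $\bar{\mathcal M}_n$-probability that $(K(q^*)-\gamma n)/\sqrt n$ lies in a bounded interval $J$ converges to a fixed multiple of
\[
\int_J\int_{\mathbb R}\EE\,\varphi\big((x\mm+s\,\EE Z+\xi)/\sqrt\gamma\big)\,ds\,dx .
\]
The vectors $\mm$ and $\EE Z$ are linearly independent, since $W(\mm)=0<\EE W$. So the integrand is a multiple of a non-degenerate centered Gaussian density in $(x,s)$. The variable is tight by~\eqref{eq:giantsize}, and the claim follows.
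\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conn}]
We use the following result on blocks~\cite[Proposition 14 and Theorem 18, with $u=1$]{KSW}. The largest block has $(1-\nu)n+o_p(n)$ vertices. The orders of the other blocks, divided by $n^{2/3}$, converge to the ranked points of a Poisson process with intensity $A_Bx^{-5/2}dx$.

Given their vertex sets, the blocks are independent and uniform. For fixed $x>0$, only $O_p(1)$ blocks are large enough to contain a core with $xn^{2/3}$ vertices, and we apply Corollary~\ref{cor:ext}(iv) to each of them. The largest block contributes the giant and an asymptotically independent Poisson process with intensity $(1-\nu)Ax^{-5/2}dx$. A block with $yn^{2/3}$ vertices contributes one core with $(\gamma y+o_p(1))n^{2/3}$ vertices, and its other cores have $o_p(n^{2/3})$ vertices. Multiplication by $\gamma$ turns the intensity $A_Bx^{-5/2}dx$ into $\gamma^{3/2}A_Bx^{-5/2}dx$.
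\end{proof}

\subsection{Arbitrary classes}

\begin{proof}[Proof of Theorem~\ref{thm:all}, (iii)]
Since $K\le M$, the series $T$ converges near $(\rho,N_0)$ if and only if $M$ has an exponential moment. If it does, then $\lambda=0$ and $T_{zz}<\infty$, and $n\,\PP(M+1>C\log n)\to0$ for large $C$. Theorem~\ref{thm:crit}(i) with $\ell_n=\sqrt{\log n}$ then gives the claim.

Suppose that $M$ has no exponential moment, and fix a small $\eps>0$. There are infinitely many $m$ with $\PP(M=m)\ge e^{-\eps m}$. By Markov's inequality, the set $\mathcal Q$ of types with $M=m$ and $|U|+\eta\le Cm$ has $\pi(\mathcal Q)\ge e^{-\eps m}/2$ for such $m$.

Fix types $q_1,q_2,q_3$ of positive probability with vectors $z$, $z+(1,0)$, $z+(0,1)$. Call a configuration $(z_0,(n_q))$ \emph{typical} if $L\ge cn$ and $n_{q_i}\in(1\pm\eps)L\pi(q_i)$ for $i=1,2,3$. By Lemma~\ref{lem:lln}, this holds a.a.s.

Take a typical configuration in which all nodes have $M<m$, and take $q\in\mathcal Q$ with vector $(U,\eta)$. Put $(j_1,j_2,j_3)=(-U-\eta,U,\eta)$, so that $\sum j_i=0$ and $\sum j_iZ(q_i)=Z(q)$. Add one node of type $q$, and replace each $n_{q_i}$ by $n_{q_i}-j_i$. This preserves the constraint in~\eqref{eq:weight} and increases $L$ by one. If $m=o(n)$, it multiplies the weight~\eqref{eq:weight} by
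\[
L\pi(q)\prod_{i\le3}\frac{n_{q_i}!}{(n_{q_i}-j_i)!}\,\pi(q_i)^{-j_i}\ \ge\ cn\,\pi(q)\,e^{-C'\eps m}.
\]
Here the powers of $L$ in the product cancel, and $C'$ does not depend on $\eps$.

For large $m$, the new configuration determines both $q$ and the old configuration. Summing over $q\in\mathcal Q$, we see that the old configurations have total probability at most $Ce^{(C'+1)\eps m}/n$. This tends to $0$ for $n=\lceil e^{(C'+2)\eps m}\rceil$. Along these $n$, there is a.a.s.\ a core with more than $m\sim\log n/((C'+2)\eps)$ edges. Since $\eps$ is arbitrary, Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $k_1$ be large and $k_{j+1}=\lceil e^{k_j}\rceil+1$. Let $\tilde\T$ consist of the 3-connected planar graphs whose order is at most $k_1$ or equal to some $k_j$. For $n=k_{j+1}-1$, every core has at most $k_j\le\log n$ vertices. We mark the quantities of $\tilde\T$ with a tilde, and let the unmarked ones refer to all planar graphs. We show that $\tilde\lambda<0$ for large $k_1$.

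Let $k_1\to\infty$. We have $\tilde\rho\ge\rho$, and $\tilde\rho\to\rho$ by Lemma~\ref{lem:basic}(iv). Also $\tilde N_0\ge\tilde N(\rho)\to N_0$. For $z$ near $N_0$, the series $\tilde T(\cdot,z)$ has radius of convergence $\rho_T(z)$, which is strictly decreasing and equals $\rho$ at $N_0$. Since $\tilde T(\tilde\rho,\tilde N_0)<\infty$, it follows that $\tilde N_0\le N_0$. Hence $\tilde N_0\to N_0$ and $\tilde\rho\le\rho_T(\tilde N_0)$. Therefore
\[
\tilde T_z(\tilde\rho,\tilde N_0)\le T_z\big(\rho_T(\tilde N_0),\tilde N_0\big)\to T_z(\rho,N_0).
\]
The convergence is dominated: a planar graph with $k$ vertices has fewer than $3k$ edges, so the $k$th term of the series is $O(k^{-3/2})$ uniformly. Thus $\limsup\tilde\lambda\le\lambda<0$.

By Lemma~\ref{lem:basic}(iii) and Theorem~\ref{thm:all}(iii), the cores do not a.a.s.\ have $O(\log n)$ edges. By planarity, the same is true for their vertices.
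\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $J$ be the number of frames of $\Nl_n$ that consist of a single slot, with or without a parallel edge. By Lemma~\ref{lem:lln}, $\EE J\ge cn$. The two shapes have the same probability and the same vector $(\fs,\fv)$. So, given everything else, these $J$ edges are present independently with probability $1/2$. If $\bar e$ is the corresponding conditional mean of $e(\Nl_n)$, then Jensen's inequality gives
\[
\log\EE e^{se(\Nl_n)}=\log\EE\big[e^{s\bar e}\cosh(s/2)^J\big]\ge s\,\EE\bar e+cn\log\cosh(s/2).
\]
Put $\phi(s)=-\log\rho_N(e^s)$. By Lemma~\ref{lem:basic}(iv), the left side divided by $n$ has upper limit $\phi(s)-\phi(0)$. Adding the inequalities for $s$ and $-s$, we obtain
\[
\phi(s)+\phi(-s)-2\phi(0)\ge2c\log\cosh(s/2).
\]
Hence $\phi''(0)\ge c/4$, and $\phi''(0)$ is the expression in the theorem.
\end{proof}

\end{document}
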